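\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The sharp Ambarzumyan theorem for Euler-Bernoulli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Euler-Bernoulli operators on the unit interval under arbitrary real
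self-adjoint separated boundary conditions. There are three results:

i) An Ambarzumyan type theorem for bounded coefficients in the Sobolev space
$H^{1/2}$. It contains the theorem of Badanin and Korotyaev and gives the
extension to other boundary conditions which they conjectured.

ii) A sum rule for the second term of the eigenvalue asymptotics.

iii) A counterexample with coefficients in the H\"older space $C^{1/2}$. Thus
the theorem holds in $H^s$ iff $s\ge\frac12$, and in $C^\gamma$ iff
$\gamma>\frac12$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Euler-Bernoulli operators}
Let $\cE$ be the operator in $L^2((0,1),b\,dx)$ defined by
\begin{equation}
\cE u=\frac1b(au'')''+Qu,
\end{equation}
where $Q\in L^1(0,1)$ is real. Throughout the paper $a,b$ are measurable
functions on $[0,1]$ which lie between two positive constants and have
one-sided derivatives at the two points $0$ and $1$. We use the normalization
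\begin{equation}\label{norm}
a(0)=1,\qquad \int_0^1\xi\,dx=1,\qquad\text{where}\quad \xi=(b/a)^{1/4}.
\end{equation}
Put $\alpha=\frac{a'}{4a}$, $\beta=\frac{b'}{4b}$ wherever the derivatives
exist, and $M=au''$. Every real self-adjoint boundary condition at one end
belongs to one of the four types below, with real parameters $h,k,\ell$. The
last column defines the end constants $\kappa(0)$ and $\kappa(1)$.
\begin{equation}\label{table}
\begin{array}{l|r|l|l}
\text{end}&\text{type }j&\text{conditions}&\xi\kappa\\ \hline
\text{clamped}&2&u=u'=0&\frac12(3\alpha+5\beta)\\[2pt]
\text{pinned}&1&u=0,\ \ M=hau'&\frac12(\beta-\alpha)-h\\[2pt]
\text{sliding}&-1&u'=hu,\ \ M'=hM+ku&\frac12(\alpha-\beta)-2h\\[2pt]
\text{free}&-2&M=hau'+ku,\ \ M'=\ell u-ku'&-\frac12(5\alpha+3\beta)-2h
\end{array}
\end{equation}
We impose any conditions of types $j_0,j_1$ at $x=0,1$. Then $\cE$ is
self-adjoint, and its eigenvalues are $\lambda_1\le\lambda_2\le\dots$, repeated
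according to multiplicity. Let $\cE^0$ be the operator of the uniform beam,
$a=b=1$, $Q=0$, with conditions of the same types and with arbitrary parameters.
The objects related to $\cE^0$ carry the superscript $0$.

Badanin and Korotyaev \cite[Theorem 1.1]{BK} considered two pinned ends with
$h=-2(\alpha+\beta)$. They assumed that $Q=0$, that $a,b$ have four integrable
derivatives, and that $\kappa(0)=\kappa(1)$. They proved that then
$\lambda_n=(\pi n)^4$ for all $n$ only if $a=b=1$, and conjectured an extension
to other boundary conditions. We replace the four derivatives by the condition
\begin{equation}\label{reg}
\liminf_{\delta\to0}\Omega(\delta)=0,\qquad
\Omega(\delta)=\frac1{\delta^2}\iint_{|x-y|<\delta}
\big(|a(x)-a(y)|^2+|b(x)-b(y)|^2\big)dx\,dy .
\end{equation}
It holds if $a,b\in H^{1/2}(0,1)$, in particular if $a,b\in C^\gamma[0,1]$ with
$\gamma>\frac12$. It also holds for continuous $a,b$ of bounded variation.

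\begin{theorem}\label{T1}
Let $a,b$ satisfy \eqref{reg} and let
\begin{equation}\label{end}
\kappa(1)-\kappa(0)\ge\kappa^0(1)-\kappa^0(0).
\end{equation}
If $\lambda_n\le\lambda_n^0+o(n^2)$ as $n\to\infty$, then $a=b=1$ almost
everywhere.
\end{theorem}

\noindent{\bf Remark.} 1) If the uniform beam has classical ends
($h=k=\ell=0$), then \eqref{end} means $\kappa(1)\ge\kappa(0)$. The result of
\cite{BK} is therefore a special case.

2) Condition \eqref{end} cannot be relaxed by any $\ve>0$, see Example 1 in
Section 3.

\medskip
Theorem \ref{T1} follows from a sum rule. Define
\begin{equation}\label{psi}
\psi=\kappa(1)-\kappa(0)+I,\qquad
I=\int_0^1\frac{5\alpha^2+5\beta^2+6\alpha\beta}{4\xi}\,dx\quad
\text{if }a,b\in H^1(0,1),
\end{equation}
and $I=+\infty$ otherwise. Note that $\psi^0=\kappa^0(1)-\kappa^0(0)$.

\begin{theorem}\label{T2}
Let $a,b$ satisfy \eqref{reg}. Then
\begin{equation}\label{sum}
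\liminf_{n\to\infty}\frac{\lambda_n-\lambda_n^0}{2(\pi n)^2}
\le\psi-\psi^0\le
\limsup_{n\to\infty}\frac{\lambda_n-\lambda_n^0}{2(\pi n)^2}.
\end{equation}
In particular, if $\lambda_n\le\lambda_n^0+O(n^2)$, then $a,b\in H^1(0,1)$.
\end{theorem}

\subsection{The critical regularity}
If $a,b\in C^{1/2}[0,1]$, then $\Omega$ is bounded. This is not enough for
Theorem \ref{T1}.

\begin{theorem}\label{T3}
There is a non-constant positive function $\xi\in C^{1/2}[0,1]$, continuously
differentiable near both ends, with the following properties. The coefficients
$a=\xi^{-2}$, $b=\xi^2$ satisfy \eqref{norm}. For $Q=0$ and the conditions
$u=u''=0$ at both ends we have $\kappa(0)=\kappa(1)$ and
$\lambda_n=(\pi n)^4$ for all $n\ge1$.
\end{theorem}

\noindent{\bf Remark.} Here $\alpha+\beta=0$, so this beam satisfies every
hypothesis of \cite[Theorem 1.1]{BK} except smoothness. Since
$C^{1/2}\subset H^s$ for $s<\frac12$, Theorem \ref{T1} is valid in $H^s$ exactly
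for $s\ge\frac12$, and in $C^\gamma$ exactly for $\gamma>\frac12$. We construct
the counterexample for pinned ends only.

\subsection{Historical review}
$\bullet$ {\it Second order operators.} The subject began with Ambarzumyan's
paper \cite{A}. Ashrafyan-Michels \cite{AM} proved theorems of this type for
strings in terms of the first eigenvalue. Kac-Pivovarchik \cite{KP} recovered
the end value of a rough density from two spectra, using the negative half-line.
Sum rules whose two sides may be infinite were developed by Killip-Simon
\cite{KS} for Jacobi matrices. Bessonov-Denisov \cite{BD} used an entropy
function to prove a Szeg\H o theorem for strings. For inverse problems solved by
truncated convolution operators, a method due to Krein, see \cite{D},
\cite{Be}, \cite{MP}.

$\bullet$ {\it The Euler-Bernoulli equation.} Gottlieb \cite{Go} found smooth
beams isospectral to the uniform one. For smooth coefficients and their boundary
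conditions, Badanin-Korotyaev \cite{BK} obtained the constant \eqref{psi}
together with further terms of the asymptotics. Their extension to beams with a
clamped end is conditional on an announced asymptotic formula, see Example 3
below. In \cite{BK2} they proved a related theorem for resonances on the
half-line. We know of no improvement of \cite[Theorem 1.1]{BK} on a finite
interval.

$\bullet$ {\it Methods.} Positivity of minors for beams goes back to
Gantmacher-Krein \cite{GK}. Inequality \eqref{gibbs} is an entropy bound of the
Donsker-Varadhan kind \cite{DV}. Our counterexample is modelled on the
Hardy-Littlewood series $\sum n^{-1}e^{in\log n+ins}\in C^{1/2}$, see
\cite[Ch.~V]{Z}. The outer function in Section 5.4 plays the role of the scalar
factor in the method of Deift-Zhou \cite{DZ}.

\subsection{The plan of the paper}
Section 2 derives the theorems from two lemmas. Section 3 contains examples and
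a result without condition \eqref{reg}. The two lemmas are proved in Sections 4
and 5, which are independent of each other and have separate notation.

\section{Proof of main theorems}

\subsection{The sum rule}
Let $Q=0$. We write $(au'')''=\lambda bu$ as a first order system for
$(u,u',M,M')$. Let $\mathbf u,\mathbf v$ be solutions whose initial values form a
fixed basis of the plane of admissible data at $x=0$. Let
$\wt{\mathbf u},\wt{\mathbf v}$ be a basis of the admissible plane at $x=1$. Put
\[
D(\lambda)=\det\big(\mathbf u(1,\lambda),\mathbf v(1,\lambda),
\wt{\mathbf u},\wt{\mathbf v}\big).
\]
This is an entire function of order $\le\frac14$ whose zeros are the eigenvalues.
A self-adjoint operator has no associated functions, so the multiplicities also
agree, see \cite[Ch.~I.2]{N}. The next lemma does not require \eqref{reg}. It is
proved in Section 4.

\begin{lemma}\label{LD}
Let $z\to+\infty$. There are a constant $c_*\ne0$ and a function $\Delta(z)>0$
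such that $D(-z^4/4)=c_*z^{-j_0-j_1}e^z\Delta(z)$ and
\begin{equation}\label{Das}
z\log\Delta(z)\to\psi,\qquad \log\Delta(z)\le C\Omega(C/z)+o(1).
\end{equation}
If both ends are pinned and $h=0$, then $c_*=D(0)/(2\xi(0)\xi(1))$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The form norm of $\cE$ is equivalent to the $H^2$ norm, and
$\|u\|_\infty^2\le\ve\|u\|_{H^2}^2+C\ve^{-1/3}\|u\|_2^2$ for $0<\ve\le1$. By the
minimax principle, $Q$ shifts $\lambda_n$ by $O(\ve n^4+\ve^{-1/3})$. This is
$O(n)$ for $\ve=n^{-3}$. Thus we may assume $Q=0$.

Put $R=\log(\Delta/\Delta^0)$ and $\mu=z^4/4$. Relations \eqref{Das} and
\eqref{reg} give $zR(z)\to\psi-\psi^0>-\infty$, and hence $R(z_m)\to0$ for some
sequence $z_m\to\infty$. Hadamard's factorization gives
\[
R'(z)=z^3\sum_{n\ge1}\Big(\frac1{\lambda_n+\mu}-\frac1{\lambda_n^0+\mu}\Big).
\]
Let $c\in\R$ and $\lambda_n\le\lambda_n^0+2c(\pi n)^2$ for all large $n$. Each
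single term of the sum is $O(z^{-8})$, and $\lambda_n^0\sim(\pi n)^4$. Therefore
\[
R'(z)\ge-\frac{2cz^3}{\pi}\int_0^\infty\frac{s^2ds}{(s^4+\mu)^2}+o(z^{-2})
=-\frac{c+o(1)}{z^2}.
\]
We integrate from $z$ to $z_m$ and let $m\to\infty$. This gives
$zR(z)\le c+o(1)$, so $\psi-\psi^0\le c$. If
$\lambda_n\ge\lambda_n^0+2c(\pi n)^2$ for all large $n$, then all these
inequalities are reversed. This proves \eqref{sum}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Theorem \ref{T2} gives $\psi\le\psi^0$, and then \eqref{end} gives $I\le0$. The
quadratic form in \eqref{psi} is positive definite, so $a,b$ are constant. By
\eqref{norm}, $a=b=1$.
\end{proof}

\subsection{The counterexample}
Let $\T=\R/2\pi\Z$. Fix an even smooth function $\zeta$ on $\R$ with
$0\le\zeta\le1$, $\zeta=1$ on $[-1,1]$ and $\supp\zeta\subset[-2,2]$. For a
sequence $(c_n)_{n\in\Z}$, let $T$ and $T^L$ be the Fourier multipliers on
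$L^2(\T)$ with the symbols $c_n$ and $1+\zeta(n/L)(c_n-1)$. A subscript $r$
denotes the compression to $L^2(0,r)$. The next lemma is proved in Section 5.

\begin{lemma}\label{LC}
There are $K\in(0,1)$ and an even sequence $c_n$, lying between two positive
constants, such that $c_0=1$ and the following holds.

i) The distributions $H=\frac1{2\pi}\sum(c_n-1)e^{-ins}$ and
$\wt H=\frac1{2\pi}\sum(K/c_n-1)e^{-ins}$ are continuous functions on
$|s|<\frac1{20}$, and $H(0)+\wt H(0)=0$.

ii) For each $\delta>0$, all $r\in[\delta,2\pi-\delta]$, $z\ge1$ and all large
$L$,
\begin{equation}\label{key}
\Big|\int_0^r\big((T_r^L)^{-1}e^{-z\,\cdot}\big)(s)\,e^{-2z(r-s)}ds\Big|
\le C_\delta z^{-3/2}.
\end{equation}
\end{lemma}

We recall Krein's theorem, see \cite[Sections 3, 4]{D}. Let $H$ be real, even and
continuous on $[-r_0,r_0]$, and let the operators $T_r=1+H*$ on $L^2(0,r)$ be
positive definite for $r\le r_0$. Then there is a real continuous function $A$
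with $A(0)=H(0)$ such that the solution of
\begin{equation}\label{krein}
P'=ikP-AP_*,\qquad P_*'=-AP,\qquad P(0,k)=P_*(0,k)=1,
\end{equation}
satisfies $P(r,k)=e^{ikr}P_*(r,-k)$ and, for $k,l\in\C$,
\begin{equation}\label{CD}
\int_0^r(T_r^{-1}e^{ik\,\cdot})e^{ils}ds=\int_0^rP(s,k)P(s,l)ds
=\frac{P(r,k)P(r,l)-P_*(r,k)P_*(r,l)}{i(k+l)}.
\end{equation}
Introduce the functions
\begin{equation}\label{Xu}
X(r)=\int_0^rT_r^{-1}1\,ds,\qquad
u(r,k)=\int_0^r(T_r^{-1}1)(s)\,e^{ik(s-r/2)}ds .
\end{equation}
Let $p=P(r,0)=P_*(r,0)=e^{-\int_0^rA}$. Then \eqref{CD} and \eqref{krein} give
$iku=pe^{-ikr/2}(P-P_*)$ and $2u'=pe^{-ikr/2}(P+P_*)$. Hence
\begin{equation}\label{string}
X'=e^{-2\int_0^rA},\qquad \Big(\frac{u'}{X'}\Big)'=-\frac{k^2u}{4X'},\qquad
u(0,k)=0,\quad u'(0,k)=1 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Take $T$ from Lemma \ref{LC} and define $X,u$ on $[0,2\pi]$ by \eqref{Xu}. They
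are continuous, since $T_r^{-1}1$, extended by zero, depends continuously on $r$
in $L^2$. The identity $T1=1$ gives
\begin{equation}\label{final}
X(2\pi)=2\pi,\qquad u(2\pi,k)=2k^{-1}\sin\pi k .
\end{equation}

{\it The ends.} Krein's theorem applies to $T$ and to $\wt T=KT^{-1}$ for
$r<\frac1{20}$. Let $\wt X$ correspond to $\wt T$, and let $B$ be the compression
of $T^{-1}$ to $L^2(r,2\pi)$. The Schur complement formula reads
$T^{-1}=T_r^{-1}+T^{-1}B^{-1}T^{-1}$, where $T_r^{-1}$ and $B^{-1}$ are extended by
zero. Its quadratic form at the function $1$ gives
$X(r)=2\pi-K\wt X(2\pi-r)$. Hence $\log X'$ is $C^1$ near both ends, and
\begin{equation}\label{ends}
X'(0)=1,\quad X'(2\pi)=K,\quad
(\log X')'(0)=-2H(0)=2\wt H(0)=(\log X')'(2\pi).
\end{equation}

{\it The interior.} Krein's theorem applies to $T^L$ on all of $[0,2\pi]$. Let
$A,P,P_*,X^L,u^L$ correspond to $T^L$, and put $w(r,z)=P(r,iz)/P_*(r,iz)$. Let
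$\delta<\frac1{20}$, $r\in[\delta,2\pi-\delta]$ and $z\ge1$. The constants below do
not depend on $L$.

Identity \eqref{CD} with $k=l=iz$ gives $P_*^2(r,iz)-P^2(r,iz)\ge c_\delta>0$. It
also shows that $|w|\le1$ on $[0,2\pi]$. For $k=iz$, $l=-2iz$ it shows that the
integral in \eqref{key} equals
\[
z^{-1}P_*(r,iz)P_*(r,2iz)\big(w(r,z)-w(r,2z)\big).
\]
Thus $|w(r,z)-w(r,2z)|\le C_\delta z^{-1/2}$. By \eqref{krein},
$w'=-zw-A(1-w^2)$, so $w\to0$ as $z\to\infty$ for fixed $L$. Summing over
$z,2z,4z,\dots$ we get $|w|\le C_\delta z^{-1/2}$. For large $z$ we integrate
\[
A=-(\operatorname{artanh}w)'-\frac{zw}{1-w^2}
\]
over any subinterval of $[\delta,2\pi-\delta]$ of length $1/z$. The result is
$O(z^{-1/2})$. So the functions $\log(X^L)'$ have uniformly bounded $C^{1/2}$
seminorms on $[\delta,2\pi-\delta]$.

The operators $T^L$ are uniformly positive and converge strongly to $T$. Hence
$X^L\to X$ and $u^L\to u$ pointwise and boundedly. The function $X$ is
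non-decreasing and $X'(\delta)>0$, so $X(2\pi-\delta)>X(\delta)$. It follows that
the functions $\log(X^L)'$ are also uniformly bounded on $[\delta,2\pi-\delta]$. By
the Arzel\`a-Ascoli theorem they converge uniformly there to $\log X'$. Thus
$\log X'\in C^{1/2}[0,2\pi]$, and $u$ solves the initial value problem in
\eqref{string} on $[0,2\pi]$.

{\it The beam.} Put $x=X(r)/2\pi$ and $\xi(x)=1/X'(r)$. Then \eqref{norm} holds
and $-u_{xx}=(\pi k)^2\xi^2u$. By \eqref{final}, the Dirichlet operator
$-\xi^{-2}\partial_x^2$ in $L^2(\xi^2dx)$ has exactly the eigenvalues $(\pi n)^2$,
$n\ge1$. Its square is $\cE$, so $\lambda_n=(\pi n)^4$. At both ends
$\kappa=\xi_x/(2\xi^2)=-\pi(\log X')'$. Finally, \eqref{ends} gives
$\kappa(0)=\kappa(1)$ and $\xi(1)=1/K\ne\xi(0)$.
\end{proof}

\section{Examples and remarks}

In this section $Q=0$ and all boundary parameters vanish.

\medskip\noindent{\bf Example 1} (see \cite{Go}). Let both ends be pinned, and let
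$a=(1+cx)^4$, $\xi=(1+c)(1+cx)^{-2}$, where $c>0$. Then
$\cE=(\xi^{-2}\partial^2)^2$ has the eigenfunctions
$(1+cx)\sin(\pi n\int_0^x\xi)$ and $\lambda_n=(\pi n)^4$. The difference
$\kappa(1)-\kappa(0)=-c^2/(1+c)$ takes every negative value.

\medskip\noindent{\bf Example 2.} With a jump, a counterexample is elementary. Let
both ends be pinned and let $ab$ be constant. Put $\xi=\frac1{2l}$ on $[0,l]$ and
$\xi=\frac1{2(1-l)}$ on $(l,1]$. The solution of $-u''=k^2\xi^2u$, $u(0)=0$,
$u'(0)=1$, satisfies $u(1)=k^{-1}\sin k$. Hence $\lambda_n=(\pi n)^4$ for each
$l\in(0,1)$.

\medskip\noindent{\bf Example 3.} Let $a=b=e^{\gamma x}$, let the left end be
clamped and the right end be free. Then $\psi=\frac14\gamma^2-2\gamma$. The formula
announced by Jian-jun, Kui and Da-jun, as quoted in \cite[Section 3.2]{BK}, uses
the clamped value of $\kappa$ at both ends and gives $\frac14\gamma^2$. By Theorem
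\ref{T2}, it has to be corrected according to \eqref{table}.

\medskip
In Example 2 with $l\ne\frac12$ and in Theorem \ref{T3} we have $\xi(0)\xi(1)>1$.
If this is excluded, then no interior regularity is needed.

\begin{proposition}
Let both ends be pinned, $\kappa(1)\ge\kappa(0)$ and $\xi(0)\xi(1)\le1$. Condition
\eqref{reg} is not assumed. If $\lambda_n=(\pi n)^4$ for all $n$, then $a=b=1$
almost everywhere.
\end{proposition}

\begin{proof}[\bf Proof]
Hadamard's factorization gives $D/D(0)=D^0/D^0(0)$. By Lemma \ref{LD},
$\Delta=\xi(0)\xi(1)\Delta^0\le\Delta^0$. Hence $\psi\le\psi^0=0$ and $I=0$.
\end{proof}

\section{Asymptotics of the determinant}

\subsection{A positive system}
The minors $m_{il}=\mathbf u_i\mathbf v_l-\mathbf u_l\mathbf v_i$ satisfy
$m_{14}=m_{23}$, since $m_{14}-m_{23}$ is constant and vanishes at $x=0$. Moreover,
\begin{equation}\label{minors}
m_{12}'=\frac{m_{13}}a,\quad m_{13}'=2m_{14},\quad m_{14}'=m_{24},\quad
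m_{24}'=\frac{m_{34}}a-\lambda bm_{12},\quad m_{34}'=-\lambda bm_{13}.
\end{equation}
Let $\lambda=-z^4/4$, and let a dot denote the derivative in $t=\int_0^x\xi$. Put
\begin{gather}
y=(y_l)_{l=-2}^2=\Big(\frac{z^2m_{12}}2,\frac{zm_{13}}2,m_{14},
\frac{m_{24}}z,\frac{2m_{34}}{z^2}\Big),\label{y}\\
\omega=(-g,-f,0,f,g),\qquad f=\log\xi,\qquad g=\tfrac12\log(ab).\notag
\end{gather}
A vector acts on vectors by componentwise multiplication. Then \eqref{minors}
becomes
\begin{equation}\label{sys}
\dot y=ze^{\omega}Pe^{-\omega}y,\qquad
Pv=\big(v_{-1},v_0,v_1,\tfrac12(v_{-2}+v_2),v_{-1}\big).
\end{equation}

We equip $\R^5$ with the product $\la v,w\ra=\sum\nu_lv_lw_l$, where
$\nu=\frac18(1,2,2,2,1)$. Let $e_l$ be the standard basis, $\one=(1,\dots,1)$,
$\Pi v=\la v,\one\ra\one$ and $v^\perp=v-\Pi v$. We have $\la\omega,\one\ra=0$ and
$P\one=P^*\one=\one$. The adjoint $P^*$ is obtained from $P$ by the reflection
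$l\mapsto-l$. The matrix $P$ is a cyclic shift on the subspace $v_{-2}=v_2$ and
vanishes on its orthogonal complement. So $P$ is normal with the eigenvalues
$\pm1,\pm i,0$, and
\[
E(s)=e^{s(P-1)}-\Pi\quad\text{satisfies}\quad\|E(s)\|\le e^{-s},\qquad s\ge0.
\]
The matrix $G=\int_0^\infty E(s)ds$ inverts $1-P$ on $\one^\perp$. Solving
$(1-P^*)\chi=\dot\omega$ we find, wherever $\dot\omega$ exists,
\begin{equation}\label{chi}
\begin{gathered}
\chi:=G^*\dot\omega=\tfrac12\big(\dot f-2\dot g,-\dot f,-\dot f,\dot f,
\dot f+2\dot g\big),\\
(G\dot\omega)_l=-\chi_{-l},\qquad
\la G\dot\omega,\dot\omega\ra=\tfrac14(\dot f^2+\dot g^2).
\end{gathered}
\end{equation}
Here $\xi\dot f=\beta-\alpha$ and $\xi\dot g=2(\alpha+\beta)$. Therefore $\chi_j$
equals the constant $\kappa$ of type $j$ with $h=0$. If $\omega\in H^1$, then
$I=\int_0^1\la G\dot\omega,\dot\omega\ra dt$.

Let $Y(t)$ be the fundamental matrix of \eqref{sys} with $Y(0)=1$. Its entries are
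positive for $t>0$. Put
\[
N=e^{-z}e^{-\omega(1)}Y(1)e^{\omega(0)},\qquad n_{ij}=N_{ij}/\nu_j .
\]

\subsection{Rough asymptotics}

\begin{lemma}\label{L1}
There is a function $n(z)$ such that $0<n(z)\le e^{C\Omega(C/z)}$ and
$n_{ij}=n(z)(1+o(1))$ as $z\to\infty$ for all $i,j$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\sigma$ be a smooth mollification of $\omega$ at scale $1/z$, defined on
$[1/z,1-1/z]$, and let $d=\omega-\sigma$. Then
\begin{equation}\label{moll}
z|d(t)|^2+z^{-1}|\dot\sigma(t)|^2\le
Cz^2\int_{|s-t|<1/z}|\omega(s)-\omega(t)|^2ds .
\end{equation}
If $y$ solves \eqref{sys}, then $v=e^{-zt}e^{-\sigma}y$ solves
\begin{equation}\label{v}
\dot v=z(P-1)v+Bv,\qquad B=z(e^dPe^{-d}-P)-\dot\sigma .
\end{equation}
We have $\|B\|\le C(z|d|+|\dot\sigma|)$. Also $|\la B\one,\one\ra|\le Cz|d|^2$,
because $\sum\nu_lP_{lm}(d_l-d_m)=0$ and $\la\dot\sigma,\one\ra=0$. Hence
\[
\tfrac12\tfrac{d}{dt}\|v\|^2\le-z\|v^\perp\|^2+2\|B\|\|v\|\|v^\perp\|
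+Cz|d|^2\|v\|^2\le C\big(z|d|^2+z^{-1}|\dot\sigma|^2\big)\|v\|^2 .
\]
Let $S\ge1$, and let $N_m$ be the propagator of \eqref{v} over $[S/z,1-S/z]$. The
map $x\mapsto t$ is bi-Lipschitz, so \eqref{moll} gives
$\|N_m\|\le e^{C\Omega(C/z)}$.

Write $N=N_+N_mN_-$, where $N_-=e^{-S}e^{-\sigma(S/z)}Y(S/z)e^{\omega(0)}$. Since
$\omega$ is continuous at both ends, $N_\pm\to e^{S(P-1)}$ for fixed $S$. Thus
$N_\pm\to\Pi$ if $S=S(z)$ tends to infinity slowly enough. The entries
$\Pi_{lm}=\nu_m$ are positive and those of $N_m$ are non-negative. Therefore
$N_{ij}=(1+o(1))(\Pi N_m\Pi)_{ij}$, and we may take $n(z)=\la N_m\one,\one\ra$.
\end{proof}

\subsection{Sharp asymptotics}

\begin{lemma}\label{L2}
For all $i,j$ we have $z\log n_{ij}\to\chi_{-i}(1)-\chi_j(0)+I$ as $z\to\infty$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $v(t)=E(zt)e_j/\nu_j$, $w(t)=E(z-zt)^*e_i/\nu_i$ and
\[
\Lambda=\omega_j(0)-\omega_i(1)+\int_0^1\la\dot v+\dot w,\omega\ra dt .
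\]
We insert $\omega(t)=\omega(0)+t\dot\omega(0)+o(t)$ in the term with $\dot v$, and
the expansion at $t=1$ in the term with $\dot w$. This gives
\begin{equation}\label{Lam}
z\Lambda\to-(G^*\dot\omega(0))_j-(G\dot\omega(1))_i=\chi_{-i}(1)-\chi_j(0).
\end{equation}

{\it Case 1: $\omega\in H^1$.} The function
$V=e^{-zt}e^{-\omega}Ye^{\omega(0)}e_j/\nu_j$ satisfies $V_i(1)=n_{ij}$ and
$\dot V=z(P-1)V-\dot\omega V$. It is bounded uniformly in $z$, and
\[
\la V(t),\one\ra=1-\int_0^t\la\dot\omega,V^\perp\ra ds,\qquad
V^\perp(t)=v(t)-\int_0^tE(zt-zs)\dot\omega(s)V(s)ds .
\]
Since $\dot\omega\in L^2$, we have
$\sup_t\int_0^1e^{-z|t-s|/2}|\dot\omega(s)|ds=o(z^{-1/2})$. Hence
$V=\one+v+o(z^{-1/2})$ uniformly in $t$. One more iteration gives
\[
V^\perp(t)=v(t)-F(t)+O(z^{-1/2}e^{-zt/2})+o(z^{-1}),\qquad
F(t)=\int_0^tE(zt-zs)\dot\omega(s)ds .
\]
Consequently,
\[
n_{ij}=1-\int_0^1\la\dot\omega,v+w\ra dt+\int_0^1\la\dot\omega,F\ra dt+o(z^{-1}).
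\]
Integration by parts shows that the second term is $\Lambda+O(e^{-z})$. The third
term is $(I+o(1))/z$, since $zF\to G\dot\omega$ in $L^2$. Now \eqref{Lam} gives the
statement.

{\it Case 2: $\omega\notin H^1$.} We must show that $z\log n_{ij}\to+\infty$. Below
$(l,m)$ runs over the six pairs with $P_{lm}>0$. Consider smooth functions
$p_l,J_{lm}$ on $[0,1]$, positive on $(0,1)$, such that
\begin{equation}\label{flux}
p(0)=e_j,\qquad p(1)=e_i,\qquad \dot p_l=z\sum_m(J_{lm}-J_{ml}).
\end{equation}
Then $\sum p_l=1$. Let $y=Ye_j$ and $s_{lm}=\omega_l-\omega_m+\log(y_m/y_l)$. By
\eqref{sys} and \eqref{flux},
\[
\frac d{dt}\sum_lp_l\log y_l=\sum_l\dot p_l\omega_l
+z\sum_{l,m}\big(p_lP_{lm}e^{s_{lm}}-J_{lm}s_{lm}\big).
\]
We use the inequality $Ae^s-Js\ge A-\Psi(J,A)$, where
$\Psi(J,A)=J\log(J/A)-J+A$. It is an equality for $J=Ae^s$. Since $y_l\ge ct^4$,
the sum $\sum p_l\log y_l$ tends to zero as $t\to0$. Integration gives
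\begin{equation}\label{gibbs}
\log Y_{ij}(1)-z\ge\int_0^1\sum_l\dot p_l\omega_l\,dt
-z\int_0^1\sum_{l,m}\Psi(J_{lm},p_lP_{lm})dt .
\end{equation}

The number $n^0=\la\one+v,\one+w\ra=1+O(e^{-z})$ does not depend on $t$. The
functions
\[
p_l^0=\nu_l(1+w_l)(1+v_l)/n^0,\qquad J^0_{lm}=\nu_l(1+w_l)P_{lm}(1+v_m)/n^0
\]
satisfy \eqref{flux} and give equality in \eqref{gibbs} when $\omega=0$. So for
$(p^0,J^0)$ the last term of \eqref{gibbs}, with its sign, equals
$\log(\nu_jn^0)$. Moreover,
$\dot p^0_l=\nu_l(\dot v_l+\dot w_l)+O(ze^{-z})$.

Fix $\phi\in C_0^\infty((0,1),\R^5)$ with $\sum\phi_l=0$. The graph of $P$ is
connected, so there are functions $k_{lm}$, linear in $\dot\phi$, such that
$\sum_m(k_{lm}-k_{ml})=\dot\phi_l$. For large $z$ we may use $p=p^0+\phi/z$ and
$J=J^0+k/z^2$ in \eqref{gibbs}. On $\supp\phi$ the differences $p^0_l-\nu_l$ and
$J^0_{lm}-\nu_lP_{lm}$ are exponentially small. Hence this perturbation changes
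$\sum\Psi$ by $\frac1{2z^2}\sum\phi_l^2/\nu_l+O(z^{-3})$. We obtain
\[
z\log n_{ij}\ge z\Lambda+\int_0^1\sum_l\big(\dot\phi_l\omega_l-4\phi_l^2\big)dt
+O(z^{-1}).
\]
Recall that $\omega_0=0$. If this integral were bounded above over all $\phi$, then
every $\omega_l$ would have a weak derivative in $L^2$. So it is unbounded, and
$z\log n_{ij}\to+\infty$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{LD}]
Up to constant factors, the minors $(m_{12},m_{13},m_{14},m_{24},m_{34})$ of the
four planes in \eqref{table} are
\[
(0,0,0,0,1),\quad(0,0,0,1,ah),\quad(0,1,h,h^2,-k),\quad
(1,ah,-k,-\ell,-k^2-ah\ell).
\]
Since $e^g=a\xi^2$, at an end of type $j$ the vector \eqref{y} satisfies
\[
e^{-\omega}y=\mathrm{const}\cdot z^{-j}\Big(e_j
+\frac\eta z\,\frac{\nu_j}{\nu_{j+1}}e_{j+1}+O(z^{-2})\Big),\qquad
\eta=\chi_j-\kappa .
\]
For $j=2$ we have $\eta=0$ and the middle term is absent. Let $\wt y$ be the vector
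\eqref{y} of $\wt{\mathbf u},\wt{\mathbf v}$. Laplace's expansion gives
$D=8\sum_l(-1)^l\nu_ly_l(1)\wt y_{-l}$. Using $\omega_{-l}=-\omega_l$ and Lemma
\ref{L1}, we obtain the required representation with
\[
\Delta(z)=n_{-j_1,j_0}\Big(1+\frac{\eta(0)-\eta(1)+o(1)}z\Big).
\]
Lemmas \ref{L1} and \ref{L2} now give \eqref{Das}.

For two pinned ends with $h=0$ take $y(0)=e_1/z$. Then $D$ is a constant multiple of
$m_{13}(1)$, and \eqref{minors} gives $m_{13}=x^2$ at $\lambda=0$. Thus
\[
\frac{D(-z^4/4)}{D(0)}=\frac{2Y_{-1,1}(1)}{z^2}
=\frac{e^zn_{-1,1}}{2z^2\xi(0)\xi(1)},
\]
which is the last assertion.
\end{proof}

\section{Estimates for truncated convolution operators}

\subsection{The sequence $c_n$}
Put $\la k\ra=1+|k|$ and define, for $k\in\R$,
\[
\tau(k)=1+\dist(\log\la k\ra,\Z)\in[1,\tfrac32],\qquad\theta(k)=\int_0^k\tau .
\]
Then $|\tau'|=1/\la k\ra$ almost everywhere, and $\tau'$ has bounded variation on
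$\R$. Consider the series $F(\vartheta,\tau)=\sum_{m\in\Z}F_m(\tau)e^{im\vartheta}$
with real $F_m=F_{-m}\in C^2[1,\frac32]$ and finite norm
\[
\|F\|=\sum_m\sum_{j=0}^2\la m\ra^{6-j}\|F_m^{(j)}\|_\infty/j!\,.
\]
They form a Banach algebra. We call $F$ {\it non-resonant} if $F_m(\tau)=0$ whenever
$\dist(m\tau,2\pi\Z)\le\frac1{10}$.

\begin{lemma}\label{L3}
If $F$ is non-resonant, then the distribution $\sum_nF(\theta(n),\tau(n))e^{-ins}$ is
continuous on $|s|<\frac1{20}$.
\end{lemma}

\begin{proof}[\bf Proof]
We insert the factor $\zeta(n/L)$ and apply Poisson's formula. This gives the sum
over $m,l\in\Z$ of the integrals
\[
\int\zeta(k/L)F_m(\tau(k))e^{i\phi(k)}dk,\qquad\phi=m\theta(k)-(s+2\pi l)k .
\]
On the support of the integrand
$|\phi'|\ge d_{ml}=\max\{\frac1{20},2\pi|l|-2|m|-1\}$. After two integrations by
parts the integral becomes
\[
-\int e^{i\phi}\,d\Big(\zeta(k/L)\tau'R_1(\tau)+L^{-1}\zeta'(k/L)R_2(\tau)\Big),
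\qquad R_1=\frac1{\phi'}\partial_\tau\frac{F_m}{\phi'},\quad
R_2=\frac{F_m}{\phi'^2}.
\]
Here $\|R_1\|_{C^1}+\|R_2\|_{C^1}\le C\la m\ra^2\|F_m\|_{C^2}d_{ml}^{-2}$. These bounds
are summable, since $\sum_ld_{ml}^{-2}\le C\la m\ra$. The function $\tau'$ has bounded
variation and lies in $L^2$. So the sum converges uniformly in $s$ as $L\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{LC} i)]
Let $\Xi$ multiply $F_m(\tau)$ by $\zeta(10\dist(m\tau,2\pi\Z))$. It is a bounded
operator in our algebra. For small $\ve>0$ the contraction principle gives a solution
$Y=O(\ve)$ of
\[
Y=-\frac{Z^2}2+\frac{S^3}{\ve^2(1+S)},\qquad\text{where}\quad Z=\Xi Y,\quad
S=\ve(1+Z)\cos\vartheta .
\]
Put $1/K=1+\ve^2/2$. Then
\[
\frac1{1+S}-\frac1K=-S+\frac{\ve^2}2(1+Z)^2\cos2\vartheta+\ve^2(\Xi Y-Y).
\]
The coefficients of $1+Z$ and $(1+Z)^2$ vanish unless
$\dist(m\tau,2\pi\Z)\le\frac25$, while $\tau$ and $2\tau$ are at distance $\ge1$ from
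$2\pi\Z$. Hence all three terms on the right are non-resonant. By Lemma \ref{L3}, the
functions $H,\wt H$ for the even sequence
\[
c_n^0=1+S(\theta(n),\tau(n))
\]
are continuous on $|s|<\frac1{20}$. This remains true after a change of finitely many
terms. Such a change adds to $2\pi(H(0)+\wt H(0))$ the sum of the increments of
$c_n+K/c_n$.

The sequence $c_n^0$ does not tend to $\sqrt K$. Otherwise, for its multiplier $T$ and
small $r$, both $T_r-1$ and $T_r-\sqrt K$ would be compact. So the series
$\sum(c_n^0+K/c_n^0-2\sqrt K)$ of non-negative terms diverges. Put $c_0=1$,
$c_n=\sqrt K$ for $1\le|n|\le n_0$, and $c_n=c_n^0$ for $|n|>n_0$. For large $n_0$ we
get $H(0)+\wt H(0)<0$. We then increase $c_1=c_{-1}$ until this sum vanishes.
\end{proof}

\subsection{Exponential sums}
Below $N,N'$ run over $1,2,4,\dots$. Put $I_1=[-2,2]$ and $I_N=\{N/2\le|k|\le2N\}$ for
$N\ge2$. Let $\psi_N$ be a smooth partition of unity with $\supp\psi_N\subset I_N$ and
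$|\psi_N'|\le C/N$. Each $I_N$ consists of boundedly many intervals on which $\tau$ is
monotone, and $|\tau'|\asymp1/N$ there. For $q\in H^1_{loc}(\R)$ put
\[
[q]=\sup_NN^{1/4}\|q'\|_{L^2(I_N)},\qquad\|q\|_\cB=\|q\|_\infty+[q].
\]
Let $r\in[\delta,2\pi-\delta]$ and $\Sigma=[0,r]+2\pi\Z$. The constants in $\lesssim$
and $O(\cdot)$ may depend on $\delta$ and on the sequence $c_n$, but not on
$r,z,L,N,m$.

\begin{lemma}\label{L4}
Let $\supp q\subset I_N$, $\|q\|_\cB\le1$ and $F(s)=\sum_nq(n)e^{i(m\theta(n)-ns)}$.

i) If $m\ne0$, then $\|F\|_\infty\lesssim|m|N^{1/2}$. If $m=0$, then
$|F(r)|\lesssim N^{1/2}$.

ii) Let $m\ne0$, and let $\Sigma'$ be $\Sigma$ or the closure of its complement. If
$\dist(m\tau,\Sigma')\le2N^{-1/2}$ on $\supp q$, then
$\|F\|_{L^1(\T\setminus\Sigma')}\lesssim m^2$.
\end{lemma}

\begin{proof}[\bf Proof]
i) We use the Kusmin-Landau inequality \cite[Theorem 2.1]{GrK}: if $\phi'$ is monotone
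on an interval and $\dist(\phi',2\pi\Z)\ge d$ there, then the sum of $e^{i\phi(n)}$
over this interval is $O(1/d)$. For $m=0$, Abel summation gives
$|F(r)|\lesssim\|q'\|_1\lesssim N^{1/4}$.

Let $m\ne0$. We split $I_N$ into $O(|m|)$ intervals on which both $\tau$ and
$\dist(m\tau-s,2\pi\Z)$ are monotone. On each of them the distance is at least
$c|k-k_0|/N$, where $k_0$ is one of the endpoints. So the sum of the exponentials from
$n$ to the other endpoint is $O(\min\{N^{1/2},N/|n-k_0|\})$; the terms within
$N^{1/2}$ of $k_0$ are estimated trivially. This bound has $\ell^2$ norm $O(N^{3/4})$.
Abel summation and the Cauchy-Schwarz inequality show that each interval contributes
$O(N^{1/2}\|q\|_\infty+N^{3/4}\|q'\|_2)=O(N^{1/2})$.

ii) Put $h=N^{-1/2}$. By i), the points within $3h$ of $\Sigma'$ contribute $O(|m|)$.
For the other points we use that $F$ is the periodization of
$\Phi(s)=\int q(k)e^{i(m\theta(k)-ks)}dk$. On $\supp q$ the values of $m\tau$ lie in
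the set
\[
\mathcal Z=\{s:|s|\le2|m|,\ \dist(s,\Sigma')\le2h\},
\]
which consists of $O(|m|)$ intervals. For $d=h,2h,4h,\dots$ the set
$\{d\le\dist(s,\mathcal Z)\le2d\}$ is a union of $O(|m|)$ intervals $J$ of length
$\le d$. Let $s_0$ be the centre of $J$. For $s\in J$ and $k\in\supp q$,
\[
\Phi(s)=i\int\Big(\frac q{m\tau-s}\Big)'e^{i(m\theta-ks)}dk,\qquad
\frac1{m\tau-s}=\sum_{j\ge0}\frac{(s-s_0)^j}{(m\tau-s_0)^{j+1}},
\]
where $|s-s_0|\le d/2$ and $|m\tau-s_0|\ge d$. Plancherel's theorem, applied to each
term, gives
\[
\|\Phi\|_{L^2(J)}\lesssim\frac{\|q'\|_2}d
+\Big\|\frac{m\tau'q}{(m\tau-s_0)^2}\Big\|_2
\lesssim\frac{h^{1/2}}d+\frac{|m|^{1/2}h}{d^{3/2}} .
\]
Thus $\|\Phi\|_{L^1(J)}\lesssim|m|^{1/2}(h/d)^{1/2}$. It remains to sum over $J$ and
$d$.
\end{proof}

\subsection{Waves}
Consider the sequences $\bq=(q_m(k))_{m\in\Z}$ with finite norm
\[
\|\bq\|=\sum_m\la m\ra^2\big(\la m\ra\|q_m\|_\infty+[q_m]\big).
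\]
They form a Banach algebra under convolution in $m$. A single function is identified
with a sequence supported at $m=0$. Define $\chi\bq=(\chi_mq_m)$, where $\chi_0=0$ and
\[
\chi_m(k)=\max\big\{0,\,1-\la k\ra^{1/2}\dist(m\tau(k),\Sigma)\big\},\qquad m\ne0 .
\]
On $I_N$ the derivative $\chi_m'$ is $O(|m|N^{-1/2})$ and vanishes outside a set of
measure $O(N^{1/2})$. So $[\chi_m]\le C|m|$ and $\|\chi\bq\|\le C\|\bq\|$, with an
absolute constant $C$.

Let $\varphi(k)=\sqrt z/(z-ik)$. A {\it wave} is a function on $\T$ of the form
\[
W[\bq](s)=\frac1{2\pi}\sum_{n,m}\varphi(n)q_m(n)e^{i(m\theta(n)-ns)},\qquad
\|\bq\|\lesssim1 .
\]
Waves are bounded in $L^2(\T)$. Replacing $z$ by $2z$ does not change this class. Let
$W_N[\bq]=W[\psi_N\bq]$. Note that $\|\psi_N\varphi\|_\cB\lesssim w_N=\sqrt z/(z+N)$
and
\begin{equation}\label{w}
\sum_Nw_NN^{1/4}\lesssim z^{-1/4},\qquad
\sum_{N'\le N}w_Nw_{N'}N'^{1/2}\lesssim z^{-1/2}.
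\end{equation}
Let $\Pi$ be multiplication by the indicator of $[0,r]$ on $\T$. Put
\[
\{F,\wt F\}=\int_\T F(s)\wt F(r-s)ds .
\]
This bilinear form is symmetric, and the operators $\Pi$ and $T^L$ are symmetric with
respect to it.

\begin{lemma}\label{L5}
i) Any two waves satisfy $|\{W[\bq],W[\wt\bq]\}|\lesssim z^{-1/2}$.

ii) If $q_0=\wt q_0=0$, then $|\{\Pi W[\bq],W[\wt\bq]\}|\lesssim z^{-1/2}$ and
\[
\|(1-\Pi)W[\chi\bq]\|_2+\|\Pi W[(1-\chi)\bq]\|_2\lesssim z^{-1/4}.
\]

iii) Let $\|q\|_\cB\lesssim1$. If $\varphi q$ lies in the Hardy space $H^2(\C_+)$, then
$\|(1-\Pi)W[q]\|_2\lesssim z^{-1/2}$. If $\varphi q\in H^2(\C_-)$, then
$\|\Pi W[q]\|_2\lesssim z^{-1/2}$.
\end{lemma}

\begin{proof}[\bf Proof]
i) We have
\begin{equation}\label{block}
\{W_N[\bq],W_{N'}[\wt\bq]\}=\frac1{2\pi}\sum_{n,m}
\big(\psi_N\psi_{N'}\varphi^2(\bq\wt\bq)_m\big)(n)\,e^{i(m\theta(n)-nr)} .
\end{equation}
This vanishes unless $N\asymp N'$, and it is $O(w_N^2N^{1/2})$ by Lemma \ref{L4} i). We
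sum using \eqref{w}.

ii) Lemma \ref{L4} gives $\|W_N[\bq]\|_\infty+\|W_N[\chi\bq]\|_\infty\lesssim
w_NN^{1/2}$ and
\[
\|(1-\Pi)W_N[\chi\bq]\|_1+\|\Pi W_N[(1-\chi)\bq]\|_1\lesssim w_N .
\]
So the corresponding $L^2$ norms are $O(w_NN^{1/4})$, and \eqref{w} gives the second
estimate. For the first one it suffices, by symmetry, to sum
$\{\Pi W_N[\bq],W_{N'}[\wt\bq]\}$ over $N'\le N$. We replace $\Pi W_N[\bq]$ by
$W_N[\chi\bq]$. The error is $O(w_Nw_{N'}N'^{1/2})$, and the new term has the form
\eqref{block}. Again \eqref{w} applies.

iii) The wave $W[q]$ is the periodization of
$\Phi(s)=\frac1{2\pi}\int\varphi qe^{-iks}dk$, and
\[
\|s\Phi\|_2^2\lesssim\|(\varphi q)'\|_2^2\lesssim\sum_Nw_N^2N^{-1/2}\lesssim z^{-1}.
\]
In the first case $\Phi$ vanishes for $s<0$. Hence $\|(1-\Pi)W[q]\|_2$ is at most the
sum of the $L^2$ norms of $\Phi$ over $(2\pi l+r,2\pi l+2\pi)$, $l\ge0$. This sum is
$O(\|s\Phi\|_2)$. In the second case we use the intervals $(-2\pi l,r-2\pi l)$,
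$l\ge1$.
\end{proof}

\subsection{Proof of Lemma \ref{LC} ii)}
Let $\phi=\sqrt ze^{-zs}$ on $[0,r]$ and $\phi=0$ on the rest of $\T$. Then
$\|W[1]-\phi\|_2\lesssim e^{-\delta z}$. We construct an approximate solution of
$T_r^Lu=\phi$ with error $O(z^{-1/4})$. This suffices, because the error enters the
required estimate quadratically.

{\it Step 1: the oscillating part.} Let $\boldsymbol\sigma=(\zeta(k/L)S_m(\tau(k)))_m$.
Then $\|\boldsymbol\sigma\|\le C\ve$ with an absolute constant. We fix $\ve$ so small,
independently of $r$ and $L$, that the Neumann series gives a solution of
\[
\boldsymbol\mu=1-\chi(\boldsymbol\sigma\boldsymbol\mu)\qquad\text{with}\qquad
\|\boldsymbol\sigma\boldsymbol\mu\|\le\tfrac12 .
\]
All its components are real. Write $\boldsymbol\sigma\boldsymbol\mu=\rho-1+\bp$, where
$\rho$ is a function and $p_0=0$. Then
\begin{equation}\label{mu}
\boldsymbol\mu=1-\chi\bp,\qquad(1+\boldsymbol\sigma)\boldsymbol\mu=\rho+(1-\chi)\bp .
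\end{equation}
Here $\frac12\le\rho\le\frac32$, $\|\log\rho\|_\cB\lesssim1$, and $\log\rho$ has compact
support.

{\it Step 2: the outer factor.} Let $\mathcal C$ be the Cauchy projection onto
$H^2(\C_+)$, and let $d=\exp(-\mathcal C\log\rho)$. Then $|d|^2=1/\rho$ on $\R$, and
$d^{\pm1}$ are analytic and bounded by $\sqrt2$ in $\C_+$. We claim that
$[d]\lesssim1$. Let $g_{N'}=(\mathcal C(\psi_{N'}\log\rho))'$. If
$\frac18\le N'/N\le8$, then $\|g_{N'}\|_2\lesssim N^{-1/4}$, since $\mathcal C$ commutes
with differentiation. For the other $N'$ the Cauchy integral gives
$|g_{N'}|\lesssim N'/\max\{N,N'\}^2$ on $I_N$, and these bounds sum to $O(1/N)$. This
proves the claim.

Put $q=\overline{d(iz)}\,d$. Then $\|q\|_\cB\lesssim1$ and $\varphi q\in H^2(\C_+)$. The
function $\rho q=\overline{d(iz)}/\overline{d(\bar k)}$ is bounded and analytic in
$\C_-$. It equals $1$ at the pole $k=-iz$ of $\varphi$. Hence
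$\varphi(\rho q-1)\in H^2(\C_-)$, and Lemma \ref{L5} iii) gives
\begin{equation}\label{zero}
\Pi W[q]=W[q]+O(z^{-1/2}),\qquad\Pi W[\rho q]=W[1]+O(z^{-1/2})\qquad\text{in }L^2 .
\end{equation}

{\it Step 3: the approximate solution.} Let $U=W[q\boldsymbol\mu]$. By \eqref{mu},
\[
U=W[q]-W[\chi q\bp],\qquad T^LU=W[\rho q]+W[(1-\chi)q\bp]+O(z^{-1/2})
\quad\text{in }L^2 .
\]
The last error comes from the finitely many $n$ with $c_n\ne c_n^0$, since
$|\varphi|\le z^{-1/2}$. Put $u=\Pi U$ and $R=\phi-T_r^Lu$. Lemma \ref{L5} ii) and
\eqref{zero} give
\begin{equation}\label{res}
\|U-u\|_2+\|R\|_2\lesssim z^{-1/4}.
\end{equation}

Let $\wt\phi,\wt U,\wt u,\wt R$ be the same objects for $2z$. Each of
$\phi,U,T^LU,\wt\phi,\wt U,T^L\wt U$ has the form $F=F_0+F_1$ with the following
properties. The function $F_1$ is a wave without the term $m=0$. Both $F_0$ and
$\Pi F_0$ differ from waves by $O(z^{-1/2})$ in $L^2$. For two such functions,
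\[
\{\Pi F,\wt F\}=\{\Pi F_0,\wt F\}+\{F_1,\Pi\wt F_0\}+\{\Pi F_1,\wt F_1\}.
\]
So Lemma \ref{L5} i), ii) gives
\begin{equation}\label{pair}
|\{F,\wt F\}|+|\{\Pi F,\wt F\}|\lesssim z^{-1/2}.
\end{equation}
Finally, we have the identities
\begin{align*}
\{(T_r^L)^{-1}\phi,\wt\phi\}&=\{\Pi U,\wt\phi\}+\{\phi,\Pi\wt U\}
-\{T^Lu,\wt u\}+\{(T_r^L)^{-1}R,\wt R\},\\
\{T^Lu,\wt u\}&=\{T^LU,\Pi\wt U\}+\{\Pi U,T^L\wt U\}-\{T^LU,\wt U\}
+\{T^L(U-u),\wt U-\wt u\}.
\end{align*}
By \eqref{res} and \eqref{pair}, all terms are $O(z^{-1/2})$. The left side of the first
identity is $\sqrt2\,z$ times the integral in \eqref{key}. \qed

\end{document}
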